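\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\logterm}{\mathrm{logterm}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{rmk}[theor]{Remark}

\title[The Szeg\H{o} log-term and global rigidity]{The Szeg\H{o} log-term and global rigidity of K\"ahler metrics with single-valued diastasis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a global alternative for compact polarized K\"ahler manifolds whose Szeg\H{o} log-term vanishes: either Calabi's diastasis has nontrivial monodromy, or the norm of the dual line bundle is a Hermitian form in global sections and the Tian--Yau--Zelditch expansion is exact in all large degrees. No smallness, symmetry, curvature or algebraicity assumption is made. In particular, the Lu--Tian conjecture holds in every dimension for all metrics with single-valued diastasis, as do its analogues for quadrics and for the Bergman kernel of circular domains. The proof continues the Szeg\H{o} kernel meromorphically beyond the unit disc bundle. The vanishing of the log-term gives exact orthogonality relations on the larger circle bundles, and these prevent the formation of a natural boundary.
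\end{abstract}
\maketitle

\section{Introduction}\label{sec-introduction}

Let $M$ be a connected compact complex manifold of dimension $n\geq1$, polarized by a positive Hermitian line bundle $(L,h)$. The Szeg\H{o} kernel $\Pi$ of the unit circle bundle of $L^*$ has a pole of order $n+1$ and a logarithmic singularity \cite{BoutetSjostrand}. We write $\logterm(h)\equiv0$ when the coefficient of the logarithm vanishes to infinite order. This happens exactly when the Tian--Yau--Zelditch coefficients $a_j$ vanish for $j>n$: one implication is due to Lu and Tian \cite[Thm.~2.3]{TianLu}, and the other was obtained in \cite{EXX2,PalmieriShen}. Motivated by Ramadanov's conjecture on the Bergman kernel \cite{Ramadanov}, Lu and Tian conjectured that on $\mathcal O(1)\to\mathbb{CP}^n$ the condition singles out the Fubini--Study metric. They settled the case $n=1$ and the case of metrics close to the standard one. The log-term also vanishes for homogeneous metrics \cite{EnglisZhang,ArezzoLoiZuddas} and, by Loi, Mossa and Zuddas \cite{LoiMossaZuddas}, whenever the expansion is exactly finite. Local rigidity near compact Hermitian symmetric spaces was recently proved by Loi, Palmieri and Zuddas \cite{LPZ} for the Szeg\H{o} kernel of K\"ahler--Einstein polarizations, and by Lu and Shi \cite{LuShi} for the Bergman kernel.

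For $n\geq2$ these rigidity results are perturbative. We ask what the vanishing of the log-term implies when no reference metric is given. The equation $a_{n+1}=0$ is elliptic \cite{TianLu} and analytic in the derivatives of the potential, so $\logterm(h)\equiv0$ forces $h$ to be real analytic \cite{Morrey}. Each $o\in M$ then determines a germ $\e_o$ of holomorphic section of $L$, unique up to a phase, such that
\begin{equation*}
\D_o=-\log h(\e_o,\e_o)
\end{equation*}
is Calabi's \emph{diastasis} centred at $o$ \cite{Calabi}. We call $\D_o$ \emph{single-valued} if its analytic continuations along two paths with the same endpoint agree whenever both exist. This does not require $\D_o$ to extend anywhere: it may have essential singularities, or a natural boundary close to $o$. Our main result is the following.

\begin{theor}\label{THM-main}
Suppose that $\logterm(h)\equiv0$. Let $o\in M$, and let $x\in L^*$ be a unit vector over $o$. Exactly one of the following holds.
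\begin{enumerate}
\item[(A)] The germ $\e_o$ extends to a holomorphic section of $L$ on $M$. The only critical point of $\D_o$ on $\{\e_o\neq0\}$ is $o$, so this set is diffeomorphic to $\R^{2n}$.
\item[(B)] The diastasis $\D_o$ is not single-valued. The kernel $\Pi(\cdot,x)$ extends meromorphically to a larger disc bundle, in which the irreducible component of its polar set through $x$ meets some fibre of $L^*$ more than once.
\end{enumerate}
\end{theor}

Thus monodromy is the only obstruction to passing from the local equations $a_j=0$ to a global algebraic structure. We say that $h$ \emph{has single-valued diastasis} if it is real analytic and $\D_o$ is single-valued for all $o$ in some nonempty open set. We obtain the following converse to the theorem of Loi, Mossa and Zuddas.

\begin{theor}\label{THM-finite}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\logterm(h)\equiv0$ and $h$ has single-valued diastasis;
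\item[(ii)] the Kempf distortion function is $K_m(h)=\sum_{j=0}^na_jm^{n-j}$ for all large $m$.
\end{enumerate}
In this case the squared norm of $L^*$ is a Hermitian form in the global sections of $L$.
\end{theor}

\begin{cor}\label{COR-LuTian}
Let $M$ be $\mathbb{CP}^n$ or a smooth quadric of dimension $n\geq3$, and let $h$ be a positive Hermitian metric on $\mathcal O(1)$ with single-valued diastasis. If $\logterm(h)\equiv0$, then a holomorphic automorphism takes the curvature of $h$ to the standard K\"ahler form.
\end{cor}

\begin{cor}\label{COR-Ramadanov}
Let $\Omega\subset\C^{n+1}$ be the circular domain $\{h^{-1}<1\}$ defined by a positive Hermitian metric $h$ on $\mathcal O(1)\to\mathbb{CP}^n$ with single-valued diastasis. If the Bergman kernel of $\Omega$ has no logarithmic term, then $\Omega$ is linearly equivalent to the ball.
\end{cor}

On a dense space of potentials we can also remove the smallness assumption from the theorem of \cite{LPZ}, for every polarization.

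\begin{cor}\label{COR-symmetric}
Let $M$ be a Hermitian symmetric space of compact type and $(L,h_0)$ an invariant polarization. Let $\psi$ be a real finite sum of Laplace eigenfunctions, of any size, such that $e^\psi h_0$ is positive. If $\logterm(e^\psi h_0)\equiv0$, then $\psi$ is constant.
\end{cor}

Alternative (B) does occur, for instance on flat abelian varieties. We have not been able to exclude it on $\mathbb{CP}^n$. The Lu--Tian conjecture is therefore not proved here in full: by Theorem~\ref{THM-main}, it is equivalent to the absence of this monodromy.

The proof has three ingredients. The first is a \emph{lacuna}. Wherever $\Pi(\cdot,x)$ has been continued, it is orthogonal to the Hardy space on every circle bundle of radius greater than one, and so are all its antiholomorphic derivatives. The second is a \emph{division argument} which turns these identities into exponential estimates. The constants in the estimates depend on the unknown behaviour of the continuation, but the exponential rate does not. The division is an explicit version of the microlocal description of the characteristic function of a domain used by Kashiwara \cite{Kashiwara}. The third is a \emph{density bound} for the polar set, which leaves room for a Hartogs figure at every boundary point.

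The paper is organized as follows. Section~\ref{sec-preliminaries} fixes the notation and starts the continuation. Section~\ref{sec-lacuna} proves the lacuna, and Section~\ref{sec-estimates} derives the uniform estimates. Section~\ref{sec-continuation} continues the kernel across a circle bundle. The results stated above are proved in Section~\ref{sec-rigidity}.

\section{Geometric and analytical preliminaries}\label{sec-preliminaries}

Throughout, $h$ is real analytic. Let $\pi\colon L^*\to M$ be the projection and $\rho$ the squared norm of $L^*$. The function $\rho$ is strictly plurisubharmonic off the zero section. Put
\begin{equation*}
t:=\log\rho,\qquad \Omega_T:=\{t<T\},\qquad X_T:=\{t=T\}.
\end{equation*}
Sections of $L^m$ are identified with functions on $L^*$ that are homogeneous of degree $m$, and $E$ denotes the holomorphic Euler field of the fibres.

\subsection{The diastasis}

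Let $\rho(y,\bar y')$ be the polarization of $\rho$, holomorphic in $y$ and antiholomorphic in $y'$. Fix $o\in M$ and $x\in X_0$ over $o$. Then $\e=\e_o:=\rho(\cdot,\bar x)$ is a section of $L$ near $o$, with $\e(x)=1$. The diastasis $\D=\D_o=-\log h(\e,\e)$ vanishes at $o$ and has a nondegenerate minimum there.

\begin{rmk}\label{RMK-single}\rm
If $\D$ extends real analytically to the complement of a proper complex analytic subset of $M$, then it is single-valued. Indeed, this complement meets every connected open set in a connected dense subset, so every continuation agrees with the given extension.
\end{rmk}

\subsection{The kernel near the unit circle bundle}

To treat the Szeg\H{o} and Bergman kernels together, fix a real analytic positive volume form $dV$ on $M$. Let $\Pi_m(y,y')$ be the reproducing kernel of $H^0(M,L^m)$ for $h^m$ and $dV$. Let $\sum_ja_jm^{n-j}$ be the asymptotic expansion of $\Pi_m(y,y)$ on $X_0$. Our standing assumption is:
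\begin{equation}\label{EQ-hypothesis}
\text{there is $0\neq q\in\C[m]$ such that }q(m)\sum_{j\geq0}a_jm^{n-j}\text{ is a polynomial in }m.
\end{equation}
If $\logterm(h)\equiv0$, this holds with $q=1$ and $dV$ the K\"ahler volume form. In that case $\Pi_m(y,y)=K_m(h)(\pi(y))$ on $X_0$.

We use the expansion of the Bergman kernel for real analytic data \cite{RSV,Deleporte}. It provides a small neighbourhood $U$ of $o$ and constants $c,c',C>0$ such that, for $y\in X_0$,
\begin{equation*}
\Big|\Pi_m(y,x)-\mathbf 1_U(\pi(y))\,\e(y)^m\sum_{j\leq c'm}a_j(\pi(y),\bar o)\,m^{n-j}\Big|\leq Ce^{-cm}.
\end{equation*}
Here $a_j(\cdot,\bar o)$ is the polarization of $a_j$. By \eqref{EQ-hypothesis} there is a polynomial $P(m)=\sum_jP_jm^j$, with $P_j\in\mathcal O(U)$, such that
\begin{equation}\label{EQ-near}
q(m)\Pi_m(\cdot,x)=\mathbf 1_U\,P(m)\,\e^m+O(e^{-cm})\qquad\text{on }X_0.
\end{equation}

Let $f$ be a holomorphic germ at $o$, and let $\chi$ be a cutoff function with small support, equal to $1$ near $o$. By H\"ormander's $L^2$ estimate, $\chi f\e^m$ differs from a holomorphic section by an error which is exponentially small both in $L^2$ and at $o$. Pairing it with \eqref{EQ-near} gives, with a smaller $c$,
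\begin{equation}\label{EQ-localreproducing}
\int_M\chi\,\bar f\,P(m)\,e^{-m\D}\,dV=q(m)\overline{f(o)}+O(e^{-cm}).
\end{equation}

\subsection{Admissible levels}

The function to be continued is
\begin{equation*}
\Phi:=\sum_{m\geq0}q(m)\Pi_m(\cdot,x)\in\mathcal O(\Omega_0).
\end{equation*}
For $q=1$ it is the Szeg\H{o} kernel. We call $T\in(0,\infty]$ \emph{admissible} if:
\begin{enumerate}
\item[(a)] $\Phi$ extends meromorphically to $\Omega_T$;
\item[(b)] its polar set is the graph $Q=\{y\in\pi^{-1}(B):\e(y)=1\}$, where $B\subset M$ is a domain to which $\e$ extends holomorphically without zeros;
\item[(c)] $o$ is the only critical point of $\D=-\log h(\e,\e)$ on $B$.
\end{enumerate}
Under $\pi\colon Q\to B$, the function $t|_Q$ corresponds to $\D$. Since $Q$ is closed in $\Omega_T$, the map $\D\colon B\to[0,T)$ is proper. By \eqref{EQ-near}, $\Phi$ is holomorphic in a slightly larger disc bundle, apart from the term $P(E)(1-\e)^{-1}$ over $U$. Hence small $T$ are admissible. The supremum of the admissible levels is also admissible.

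Let $T$ be admissible, and put $\sigma:=\log\e$ near $Q$. Then $Q=\{\sigma=0\}$ and $t=\sigma+\bar\sigma+\D$. With $\sigma$ as fibre coordinate, $E=\partial_\sigma$. The $P_j$ extend holomorphically to $B$ as the Laurent coefficients of $\Phi$, and
\begin{equation}\label{EQ-polar}
\Phi=-P(\partial_\sigma)\frac1\sigma+\text{(holomorphic)}\qquad\text{near }Q.
\end{equation}
Since $1/\sigma$ is locally integrable, \eqref{EQ-polar} defines $\Phi$ as a distribution on $\Omega_T$, conormal to $Q$. By (c), $Q$ is transverse to $X_t$ for $0<t<T$. The restrictions $\Phi_t:=\Phi|_{X_t}$ therefore form a smooth family of distributions for $t\in(0,T)$. We assume no bound on $\Phi_t$ as $t\to T$.

\section{A lacuna for the continued kernel}\label{sec-lacuna}

Let $T$ be admissible. We first turn \eqref{EQ-localreproducing} into an exact mean value property.

\begin{prop}\label{PROP-meanvalue}
For $f\in\mathcal O(B)$ and $\chi\in C_c^\infty((-\infty,T))$,
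\begin{equation}\label{EQ-meanvalue}
\int_B\bar f\,\big(P(-\partial_t)\chi\big)(\D)\,dV=\overline{f(o)}\,\big(q(-\partial_t)\chi\big)(0).
\end{equation}
\end{prop}
\begin{proof}
The push-forward of $\bar fP_j\,dV$ by $\D$ is $v_j\mathbf 1_{t>0}\,dt$, with $v_j$ real analytic on $[0,T)$. On $(0,T)$ this holds because $\D$ is a proper analytic submersion there. At $0$ it follows from the analytic Morse lemma, the real dimension being even. As a distribution acting on $\chi$, the left-hand side is thus
\begin{equation*}
\sum_j\partial_t^j(v_j\mathbf 1_{t>0})=v\mathbf 1_{t>0}+\sum_jc_j\delta_0^{(j)},
\end{equation*}
where the sums are finite and $v$ is analytic on $[0,T)$. Test it on $e^{-mt}$, cut off near $0$. The result has the asymptotic expansion $\sum_jc_jm^j+\sum_{j\geq0}v^{(j)}(0)m^{-j-1}$, which equals $q(m)\overline{f(o)}$ by \eqref{EQ-localreproducing}. This determines the $c_j$ and shows that $v$ is flat at $0$. Hence $v\equiv0$.
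\end{proof}

Let $\mu:=dt\wedge\frac{d\theta}{2\pi}\wedge dV$, a $\C^*$-invariant volume form off the zero section. Let $\mathcal A$ be the algebra of differential operators generated by the functions $\bar G$, with $G\in\mathcal O(\Omega_T)$, and by the conjugates $\bar Z$ of the holomorphic vector fields on $L^*$.

\begin{theor}\label{THM-lacuna}
For every $A\in\mathcal A$ and $\chi\in C_c^\infty((0,T))$,
\begin{equation}\label{EQ-lacuna}
\int(A\Phi)\,\chi(t)\,\mu=0.
\end{equation}
\end{theor}
\begin{proof}
Put $\nu:=\bar E\Phi$. Near $Q$ we have $\mu=\pi^{-1}\,d\re\sigma\,d\im\sigma\,dV$ and $\partial_{\bar\sigma}(1/\sigma)=\pi\delta_0$. So for $g$ holomorphic near $Q$ and $\chi\in C_c^\infty((-\infty,T))$, formulas \eqref{EQ-polar} and \eqref{EQ-meanvalue} give
\begin{equation}\label{EQ-residue}
\int\nu\,\bar g\,\chi(t)\,\mu=-\int_B\overline{g|_Q}\,\big(P(-\partial_t)\chi\big)(\D)\,dV=-\overline{g(x)}\,\big(q(-\partial_t)\chi\big)(0).
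\end{equation}

Write $A1=\bar G$, with $G\in\mathcal O(\Omega_T)$. The distribution $(A-\bar G)\Phi$ is supported on $Q$. By \eqref{EQ-polar}, $\bar Z\Phi=0$ for every local holomorphic vector field $Z$ with $Z\sigma=0$. Modulo the left ideal generated by these $\bar Z$, the operator $A-\bar G$ has a unique expression $\sum_{k\geq0}\bar E^k\circ\bar g_k\bar E$, with finitely many $g_k$ holomorphic near $Q$. Hence $(A-\bar G)\Phi=\sum_k\bar E^k(\bar g_k\nu)$. Now $\bar E$ preserves $\mu$ and $\bar E\chi(t)=\chi'(t)$. Integration by parts and \eqref{EQ-residue} prove \eqref{EQ-lacuna} for $A-\bar G$.

It remains to treat $A=\bar G$. Expanding $G$ along the fibres, we may assume that it is homogeneous of degree $l\geq0$. Take $\chi_1\in C_c^\infty((-\infty,T))$ equal to $1$ near $0$. Apply \eqref{EQ-residue} with $g=G$ and $\chi=e^{-lt}\chi_1$, and integrate by parts:
\begin{equation}\label{EQ-jump}
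\int\Phi\,\bar G\,e^{-lt}\chi_1'(t)\,\mu=q(l)\overline{G(x)}.
\end{equation}
For $t<0$ the reproducing property gives $\int_{X_t}\Phi\bar G\,\frac{d\theta}{2\pi}dV=q(l)e^{lt}\overline{G(x)}$. So the region $t<0$ already contributes the right-hand side of \eqref{EQ-jump}, and the region $t>0$ contributes zero. The restrictions of the functions $e^{-lt}\chi_1'$ to $t>0$ span $C_c^\infty((0,T))$.
\end{proof}

\section{Uniform microlocal estimates}\label{sec-estimates}

In this section and the next, $T<\infty$ is admissible and $p\in X_T$ is fixed. Constants without subscripts may depend on $T$ and $p$, but not on the level $t<T$. A constant $C_t$ is locally bounded for $t<T$ and may blow up as $t\to T$.

Contracting the zero section of $L^*$ gives a Stein space. Hence there are functions $y_0,\dots,y_n\in\mathcal O(L^*)$ which are coordinates centred at $p$, and holomorphic vector fields $Z_0,\dots,Z_n$ on $L^*$ which form a basis at $p$. Since $X_T$ is strictly pseudoconvex, there is also a peak function $w$, holomorphic near $\overline{\Omega}_T$, with
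\begin{equation*}
w(p)=0,\qquad dw(p)\neq0,\qquad \re w>0\ \text{ on }\overline{\Omega}_T\smallsetminus\{p\}.
\end{equation*}
By a \emph{complex neighbourhood} we mean a neighbourhood in the complexification of the underlying real analytic manifold.

\subsection{The division argument}

\begin{prop}\label{PROP-uniform}
Let $\mathcal U$ be a small complex neighbourhood of $p$. There are $c_0>0$, $t_1<T$ and a cutoff function $\chi$, equal to $1$ near $p$, such that
\begin{equation}\label{EQ-uniform}
\big|\langle\Phi_t,\chi\,a\,e^{-\tau\bar w}\rangle\big|\leq C_t\,e^{-c_0\tau}\sup_{\mathcal U}|a|
\end{equation}
for all $a\in\mathcal O(\mathcal U)$, $\tau\geq1$ and $t\in(t_1,T)$.
\end{prop}
\begin{proof}
Assume $\sup_{\mathcal U}|a|=1$. We approximate $a$ near $p$ by global test functions to which Theorem~\ref{THM-lacuna} applies.

\emph{(a) The test functions.} Let $V_j$ be the transpose of $\bar Z_j$ with respect to $\mu$. It is a first order operator with real analytic coefficients. Put $\lambda_j:=(\bar Z_j\rho)(p)$ and $\eta_j:=\bar Z_j\rho-\lambda_j$. Consider polynomials $u$ in an auxiliary variable $\xi$ whose coefficients are real analytic functions. Let $V_j$ act on the coefficients, and define
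\begin{equation*}
Iu:=\int_0^\xi u\,d\xi,\qquad R_j:=\eta_j+IV_j,\qquad [u]:=u|_{\xi=s-\rho}\,\mathbf 1_{\{\rho<s\}},
\end{equation*}
where $s$ is a real parameter. Then $\partial_s[Iu]=[u]$ and $V_j[Iu]=[IV_ju]+(\bar Z_j\rho)[u]$. It follows that
\begin{equation*}
\partial_s[Iu]=[u],\qquad \partial_s[R_ju]=(V_j-\lambda_j\partial_s)[u],\qquad \partial_s[\bar y_ju]=\bar y_j\partial_s[u].
\end{equation*}
Let $W$ be a word of length $|W|$ in the letters $\bar y_j$, $R_j$, $I$. By induction,
\begin{equation}\label{EQ-word}
\partial_s^{|W|+1}[W1]=\mathcal P_W\,\delta(s-\rho),
\end{equation}
where $\mathcal P_W$ is a noncommutative polynomial in $\bar y_j$, $V_j$ and $\partial_s$.

Fix $1<s_0<s_1<e^T$ and a smooth function $\vartheta$ of $\rho$ which vanishes near $\{\rho\leq1\}$ and equals $1$ on $\{\rho\geq s_0\}$. Transposing $\mathcal P_W$ in \eqref{EQ-word} produces operators of $\mathcal A$. Theorem~\ref{THM-lacuna} therefore shows that
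\begin{equation}\label{EQ-polynomial}
s\longmapsto\int\Phi\,e^{-\tau\bar w}\,\vartheta\,[W1]\,\mu\quad\text{is a polynomial of degree at most $|W|$ on }(s_0,e^T).
\end{equation}

Let $k(W)$ be the number of letters $I$ in $W$. Expanding each $R_j$ writes $W1$ as a sum of at most $2^{|W|}$ terms. A term containing $i$ of the operators $V_j$ carries the factor $\xi^{k(W)+i}/(k(W)+i)!$, and Cauchy's estimates bound its coefficient by $C^{|W|}i!$. Consequently
\begin{equation}\label{EQ-wordbound}
|W1|\leq C^{|W|}/k(W)!
\end{equation}
on a fixed complex neighbourhood of $\{1\leq\rho\leq e^T\}\times\{|\xi|\leq e^T\}$.

\emph{(b) Division.} Since $\rho$ is strictly plurisubharmonic, $(\bar y,\eta)$ are holomorphic coordinates on the complexification near $p$. Fix a polydisc $\Delta\Subset\mathcal U$ in these coordinates. Taking divided differences in one variable after another, we write any holomorphic $b$ as
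\begin{equation*}
b=b(p)+\sum_j\bar y_j\,\delta'_jb+\sum_j\eta_j\,\delta_jb .
\end{equation*}
The linear operators $\delta_j,\delta'_j$ are uniformly bounded in the supremum norm of $r\Delta$, for $\frac12\leq r\leq1$. In terms of our letters, this identity reads
\begin{equation*}
b=b(p)\,1+\sum_j\bar y_j(\delta'_jb)+\sum_jR_j(\delta_jb)+I\Big(-\sum_jV_j\delta_jb\Big).
\end{equation*}
The functions in parentheses do not depend on $\xi$, so the identity can be iterated. Starting from $a$, after $J$ steps we obtain
\begin{equation*}
a=A_J+\sum_{|W|=J}Wb_W,\qquad A_J:=\sum_{|W|<J}b_W(p)\,W1 .
\end{equation*}
Here $b_W$ is obtained from $a$ by $|W|$ divisions and $k(W)$ differentiations. Cauchy's estimates give $|b_W(p)|\leq C^{|W|}k(W)!$. There are $(2n+3)^l$ words of length $l$, so by \eqref{EQ-wordbound}
\begin{equation}\label{EQ-AJ}
|A_J|\leq C^J
\end{equation}
on the neighbourhood where \eqref{EQ-wordbound} holds.

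Give weight $1$ to $\bar y_j,\eta_j$ and weight $2$ to $\xi$. Every letter raises the weighted order of vanishing by at least $1$. Thus $a-A_J$ vanishes to ordinary order at least $J/2$ at $(p,0)$. By \eqref{EQ-AJ} and the Schwarz lemma, there is a complex neighbourhood $\mathcal U'$ of $(p,0)$, independent of $J$ and $a$, on which
\begin{equation}\label{EQ-remainder}
|a-A_J|\leq e^{-J}.
\end{equation}

\emph{(c) Conclusion.} Choose $\chi$ and $t_1$ such that $\vartheta=1$ on the support of $\chi$, and such that $(y,s-\rho(y))$ stays in a compact subset of $\mathcal U'$ for $y\in\operatorname{supp}\chi$ and $e^{t_1}<s<e^T$. We may assume $e^{t_1}>s_0$. Set $G:=e^{-\tau w}$ and
\begin{align*}
F(s)&:=\int\Phi\,\bar G\,\chi\,[a]\,\mu\\
&=\int\Phi\,\bar G\,\vartheta\,[A_J]\,\mu+\int\Phi\,\bar G\,\chi\,[a-A_J]\,\mu-\int\Phi\,\bar G\,(\vartheta-\chi)[A_J]\,\mu .
\end{align*}
There is $c_1>0$ with $\re w\geq c_1$ on $\{\rho\leq s_1\}$ and on $\overline{\Omega}_T\cap\operatorname{supp}(\vartheta-\chi)$. On a compact range of levels, $\Phi_t$ is a bounded family of distributions of some finite order $d$.

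By \eqref{EQ-AJ}, the first integral is $O(C^J\tau^de^{-c_1\tau})$ for $s\in[s_0,s_1]$. By \eqref{EQ-polynomial} it is a polynomial of degree at most $J$ in $s$. The same bound, with a larger $C$, therefore holds on all of $(s_0,e^T)$. By \eqref{EQ-remainder} and \eqref{EQ-AJ}, the other two integrals are bounded by $C_s\tau^de^{-J}$ and $C_sC^J\tau^de^{-c_1\tau}$.

Take $J=\lceil\varepsilon\tau\rceil$, with $\varepsilon\log C<c_1/2$. Then $|F(s)|\leq C_se^{-c_2\tau}$, where $c_2>0$ does not depend on $s$. Also $|F''(s)|$ grows at most polynomially in $\tau$, locally uniformly in $s$. Interpolation gives $|F'(s)|\leq C_se^{-c_2\tau/3}$, which is \eqref{EQ-uniform} at $t=\log s$.
\end{proof}

\subsection{A scale-invariant form}

Complete $w$ to holomorphic coordinates $(z,w)\in\C^n\times\C$ centred at $p$. From now on put $u:=\im w$ and $v:=(z,u)\in\R^{2n+1}$. For $t\leq T$ close to $T$, we have $\Omega_t=\{\re w>\gamma_t(v)\}$ near $p$. Here $\gamma_t\geq0$ is real analytic, and
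\begin{equation}\label{EQ-gamma}
|\gamma_t(v)|\leq C(|v|^2+T-t)
\end{equation}
also for small complex $v$.

We regard $\Phi_t$ as a distribution in $v$, with respect to Lebesgue measure; the analytic density is absorbed in $a$. On $X_t$ we have $\bar w=\gamma_t-iu$. Taking $a=e^{i\tau\zeta\cdot v}$ in \eqref{EQ-uniform}, we find $\varepsilon_0>0$ such that
\begin{equation}\label{EQ-planewave}
\big|\langle\Phi_t,\chi\,e^{-\tau\gamma_t}e^{i\tau(u+\zeta\cdot v)}\rangle\big|\leq C_te^{-c_0\tau/2}\qquad(\zeta\in\R^{2n+1},\ |\zeta|\leq2\varepsilon_0).
\end{equation}

\begin{prop}\label{PROP-scale}
Let $\mathbb B\subset\R^{2n+1}$ be the closed unit ball, $\mathcal N$ a bounded complex neighbourhood of $\mathbb B$, and $S_0\in\mathcal O(\mathcal N)$. Assume that $\re S_0\leq0$ on $\mathbb B$, with equality only at an interior point $v_0$, and that $dS_0(v_0)=i\,du$. Let $\beta$ be a cutoff function supported in the interior of $\mathbb B$ and equal to $1$ near $v_0$. Then there are $c,\varepsilon_1>0$ such that
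\begin{equation*}
\big|\langle\Phi_t,(\beta\,b\,e^{kS})(v/r)\rangle\big|\leq C_{r,t}\,e^{-ck}
\end{equation*}
whenever $0<r<\varepsilon_1$, $T-r^2\leq t<T$, $k\geq1$, and $S,b\in\mathcal O(\mathcal N)$ satisfy $|S-S_0|<\varepsilon_1$ and $|b|\leq1$.
\end{prop}
\begin{proof}
Put $\tau:=k/r$ and
\begin{equation*}
g(v):=\beta(v)\,b(v)\exp k\big(S(v)-iu+\gamma_t(rv)/r\big).
\end{equation*}
By \eqref{EQ-gamma}, the expression in parentheses is $S_0-iu+O(\varepsilon_1)$. By Fourier inversion, the test function is
\begin{equation}\label{EQ-Fourier}
\Big(\frac k{2\pi}\Big)^{2n+1}\int\widehat g(k\zeta)\,\chi\,e^{-\tau\gamma_t}e^{i\tau(u+\zeta\cdot v)}\,d\zeta .
\end{equation}
We have $|\widehat g|\leq Ce^{C\varepsilon_1k}$. So by \eqref{EQ-planewave} the region $|\zeta|\leq2\varepsilon_0$ contributes $O(e^{-k})$ when $\varepsilon_1$ is small.

Let $|\zeta|\geq2\varepsilon_0$. On a small complex ball around $v_0$ we have $|d(S_0-iu)|<\varepsilon_0$, and $\beta=1$ at the real points of this ball. Choose $\beta_1\geq0$ smooth and supported in it, with $\beta_1(v_0)=1$. In the integral defining $\widehat g(k\zeta)$, move $v$ to $v-i\delta\beta_1(v)\zeta/|\zeta|$, for a small fixed $\delta>0$. On the new contour the real part of $S_0-iu-i\zeta\cdot v$ is at most $\re S_0(v)-\varepsilon_0\delta\beta_1(v)$, which is bounded above on $\mathbb B$ by a negative constant $-3c$.

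For $\varepsilon_1$ small this gives $|\widehat g(k\zeta)|\leq Ce^{-2ck}$. The derivatives of $g$ have the same form, so we may also insert any negative power of $|\zeta|$ in this bound. Since $\gamma_t\geq0$, the pairing of $\Phi_t$ with the wave in \eqref{EQ-Fourier} is polynomially bounded in $\tau$ and $\zeta$. The claim follows.
\end{proof}

\section{Meromorphic continuation across an admissible level}\label{sec-continuation}

We keep the notation of Section~\ref{sec-estimates}. Distances and volumes are Euclidean in the coordinates $(z,w)$.

\subsection{Transversality and density of the polar set}

\begin{prop}\label{PROP-transverse}
There is $c>0$ such that $\|dw|_{T_yQ}\|\geq c$ for all $y\in Q$ near $p$.
\end{prop}
\begin{proof}
Apply Proposition~\ref{PROP-scale} to $S_0=iu-v\cdot v$ and $S=iu+i\zeta\cdot v-(v-v')\cdot(v-v')$, with $\zeta,v'$ small and $r=\varepsilon_1/2$. The pairing is then the FBI transform of $\Phi_t$, whose exponential decay characterizes the complement of the analytic wave front set \cite{Sjostrand}. So over a fixed neighbourhood of $v=0$, the wave front set of $\Phi_t$ misses a fixed open cone around $-du$, for all $t\in(T-r^2,T)$.

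Suppose that the leading coefficient of $P$ does not vanish at $\pi(y)$, where $y\in Q\cap X_t$. The Fourier transform of $\partial_\sigma^j(1/\sigma)$ has no zeros off the origin, and $\sigma|_{X_t}$ is a submersion at $y$. By \eqref{EQ-polar}, the wave front set of $\Phi_t$ at $y$ contains every nonzero covector $\im(\lambda\,d\sigma)|_{X_t}$, $\lambda\in\C$. If $\|dw|_{T_yQ}\|<\varepsilon$, some multiple $\lambda\,d\sigma$ is within $\varepsilon$ of $-dw$. The corresponding covector is $-du+O(\varepsilon)$, which is impossible for small $\varepsilon$. This proves the inequality on a dense subset of $Q$ near $p$, and it extends by continuity.
\end{proof}

A path in the $w$-plane can therefore be lifted to $Q$, with speed multiplied by at most $1/c$, as long as the lift stays near $p$ and in a compact subset of $\Omega_T$.

\begin{prop}\label{PROP-circle}
There are $\kappa>0$, a sequence of radii $r\to0$, and a circle $\Gamma$ of radius less than $\frac12$, centred at $0$ in a complex line of $\C^n$, such that $Q$ does not meet
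\begin{equation}\label{EQ-tube}
\{(z,w):\dist(z/r,\Gamma)<4\kappa,\ |w|<4\kappa r\}.
\end{equation}
\end{prop}
\begin{proof}
For small $\delta>0$ put $r=r(\delta):=\alpha\sqrt\delta$. By \eqref{EQ-gamma} we can fix $\alpha>0$ so that all points near $p$ with $\re w\geq\delta$, $|z|\leq2r$ and $|u|\leq2r$ lie in $\Omega_T$. By Proposition~\ref{PROP-transverse}, the slice $Q_\delta:=Q\cap\{w=\delta\}$ is a smooth closed hypersurface of the ball $\{|z|<2r\}$. Its volume form is $\varpi:=\omega_0^{n-1}/(n-1)!$, where $\omega_0$ is the Euclidean K\"ahler form in $z$. Let $\mathcal V(\delta,R)$ be the volume of $Q_\delta\cap\{|z|<R\}$.

Let $Y$ be a bounded lift of $\partial/\partial\re w$ to $Q$. Let $f=f_0(|z|-C_1\re w)$, where $f_0$ is smooth and nonincreasing. We require $f$ to be constant near $z=0$ and to have compact support in the balls considered. Since $\varpi$ is closed,
\begin{equation*}
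\frac d{d\delta}\int_{Q_\delta}f\varpi=\int_{Q_\delta}\iota_Y(df\wedge\varpi)=\int_{Q_\delta}f_0'\,\big(\iota_Y(d|z|\wedge\varpi)-C_1\varpi\big).
\end{equation*}
The form $\iota_Y(d|z|\wedge\varpi)$ is bounded, so this derivative is nonnegative for a fixed large $C_1$. Letting $f_0$ tend to a step function, we obtain $\mathcal V(\delta,r)\leq\mathcal V(4\delta,r+3C_1\delta)$.

By Lelong's monotonicity theorem \cite{Chirka}, $\mathcal V(4\delta,R)/R^{2n-2}$ is nondecreasing in $R$. For small $\delta$ we have $r+3C_1\delta\leq2r=r(4\delta)$. Thus $\Theta(\delta):=\mathcal V(\delta,r)/r^{2n-2}$ satisfies
\begin{equation*}
\Theta(\delta)\leq\big(1+3C_1\alpha^{-1}\sqrt\delta\big)^{2n-2}\,\Theta(4\delta).
\end{equation*}
The product of these factors over $\delta=4^{-j}\delta_0$ converges. Along this sequence, the hypersurfaces $r^{-1}Q_\delta$ therefore have bounded volume in the unit ball. By Bishop's theorem \cite{Chirka}, a subsequence converges as closed sets to an analytic hypersurface $Q_\infty$, possibly empty. Choose a complex line through $0$ which meets $Q_\infty$ in a discrete set, and in it a circle $\Gamma$ disjoint from $Q_\infty$. Then $\dist(r^{-1}Q_\delta,\Gamma)$ is eventually bounded below by a positive constant.

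Suppose that $y\in Q$ lies in the set \eqref{EQ-tube}. Consider the path which goes from $w(y)$ to $w(y)+\delta$ and then straight to $\delta$. Its length is at most $4\kappa r+\delta$. Lift it to $Q$, starting at $y$. On the first segment $t$ decreases, since $dt$ is a negative multiple of $d\re w$ up to $O(r)$. On the second segment $\re w\geq\delta$. For $\kappa$ small, the lift thus stays in a compact subset of $\Omega_T$. It ends at a point of $Q_\delta$ within $C(\kappa r+\delta)$ of $r\Gamma$. This is impossible when $\kappa$ and $r$ are small, because $\delta/r\to0$.
\end{proof}

\subsection{The Hartogs figure}

\begin{theor}\label{THM-continuation}
If $T<\infty$ is admissible, then $\Phi$ extends meromorphically to $\Omega_{T+\varepsilon}$ for some $\varepsilon>0$. At each $p\in X_T$, every local irreducible branch of the extended polar set contains open subsets of $Q$ arbitrarily close to $p$.
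\end{theor}
\begin{proof}
Take $\Gamma$, $\kappa$ and $r$ from Proposition~\ref{PROP-circle}, with $\kappa$ small, and put $t:=T-r^2$. For $\dist(z/r,\Gamma)<4\kappa$, expand $\Phi$ at the interior point $w=\kappa r$:
\begin{equation*}
\Phi(z,w)=\sum_{j\geq0}c_j(z)(w-\kappa r)^j,\qquad c_j(z)=\frac1{2\pi i}\oint\frac{\Phi(z,w)\,dw}{(w-\kappa r)^{j+1}} .
\end{equation*}
The contour is the boundary of $\{|w-\kappa r|<2\kappa r,\ \re w>\gamma_t(z,u)\}$. By Proposition~\ref{PROP-circle}, $\Phi$ is holomorphic near the closure of this region.

Let $\dist(z_*,\Gamma)\leq\kappa$ and $k:=j/\kappa$. Since $c_j$ is holomorphic, $c_j(rz_*)$ is the mean of $c_j$ over $\{|z/r-z_*|\leq2\kappa\}$ with the weight $e^{-k|z/r-z_*|^2}$. The total weight is at least a positive multiple of $k^{-n}$.

Insert the contour integral into this mean. On the whole contour, $|w-\kappa r|\geq\kappa r-Cr^2$. Consider the circular arc, and the part of $X_t$ where $v/r$ lies outside a fixed small neighbourhood of $v_0:=(z_*,0)$. For small $r$ these contribute $O((\kappa r)^{-j}e^{-cj})$, with $c$ independent of $r$. Up to a constant factor depending on $r$, the remaining integral is
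\begin{equation*}
(\kappa r)^{-j}\langle\Phi_t,(\beta\,b\,e^{kS})(v/r)\rangle,\qquad S(v)=-\kappa\log\Big(1-\frac{iu+\gamma_t(rv)/r}{\kappa}\Big)-|z-z_*|^2,
\end{equation*}
with $b$ holomorphic and bounded. By \eqref{EQ-gamma}, $S=S_0+O(r)$, where
\begin{equation*}
S_0=-\kappa\log(1-iu/\kappa)-|z-z_*|^2 .
\end{equation*}
This $S_0$ satisfies the hypotheses of Proposition~\ref{PROP-scale}, which also allows small changes of $z_*$. By compactness,
\begin{equation*}
|c_j(rz_*)|\leq C_r\,(\kappa r)^{-j}e^{-c'j}\qquad(\dist(z_*,\Gamma)\leq\kappa),
\end{equation*}
with $c'>0$ independent of $r$. The series therefore converges for $|w-\kappa r|<e^{c'}\kappa r$. This disc contains a square $\Sigma:=\{|\re w|,|\im w|<c''r\}$, with $c''>0$ independent of $r$.

Write $z=(z_1,z')$ in unitary coordinates in which $\Gamma=\{|z_1|=R,\ z'=0\}$. For $r$ small, $\delta=r^2/\alpha^2<c''r$. We have shown that $\Phi$ extends holomorphically to
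\begin{equation*}
\{\,\big||z_1|-Rr\big|<\kappa r/2\}\times\{|z'|<\kappa r/2\}\times\Sigma .
\end{equation*}
It is also meromorphic on the part $\{\re w>\delta\}$ of
\begin{equation*}
\mathcal W:=\{|z_1|<Rr+\kappa r/2\}\times\{|z'|<\kappa r/2\}\times\Sigma .
\end{equation*}
These two sets form a Hartogs figure. By Levi's extension theorem \cite{Siu}, $\Phi$ extends meromorphically to the neighbourhood $\mathcal W$ of $p$. The extension agrees with $\Phi$ on $\mathcal W\cap\Omega_T$, which is connected. As $p$ varies, the extensions agree along short radial segments issuing from $X_T$, so they define an extension to some $\Omega_{T+\varepsilon}$.

Finally, fix a local branch of the polar set at $p$, and take $r$ so small that it is a closed hypersurface in $\mathcal W$. It avoids the annular region above, so its projection to $\{|z'|<\kappa r/2\}\times\Sigma$ is proper, hence finite and surjective. The branch therefore meets $\{\re w>\delta\}\cap\mathcal W\subset\Omega_T$, where the polar set is $Q$.
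\end{proof}

\section{Proof of the global rigidity theorems}\label{sec-rigidity}

\begin{proof}[Proof of Theorem~\ref{THM-main}]
We prove the statement for $\Phi$ under the general assumption \eqref{EQ-hypothesis}. Let $T$ be the largest admissible level.

Suppose $T=\infty$. Then $\D\colon B\to[0,\infty)$ is proper, so $h(\e,\e)\to0$ at $\partial B$. The extension of $\e$ by zero is continuous on $M$ and holomorphic where it does not vanish. By Rad\'o's theorem it is holomorphic. Since $\D$ is proper on $B=\{\e\neq0\}$ and its only critical point is a nondegenerate minimum, $B$ is diffeomorphic to $\R^{2n}$. So (A) holds, and (B) fails by Remark~\ref{RMK-single}.

Suppose $T<\infty$, and let $Q'$ be the polar set in $\Omega_{T+\varepsilon}$ given by Theorem~\ref{THM-continuation}. Each fibre of $\Omega_{T+\varepsilon}$ is a disc whose centre is not a pole, so it meets $Q'$ in a discrete set. Every local branch of $Q'$ is therefore a finite branched cover of an open subset of $M$. By Theorem~\ref{THM-continuation}, the irreducible component of $Q'$ through $x$ contains a neighbourhood of $Q'\cap\overline{\Omega}_T$ in $Q'$.

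We claim that $\pi$ is not injective on any such neighbourhood. Otherwise $Q'$ would be a holomorphic graph there. By Proposition~\ref{PROP-transverse} and continuity, $dw|_{T_pQ'}\neq0$ at each $p\in Q'\cap X_T$. Since $\partial t$ is a multiple of $dw$ at $p$, the function $t|_{Q'}$ would have no critical point on $X_T$. A level larger than $T$ would then be admissible, a contradiction. This proves the claim, and with it the second assertion of (B).

It remains to show that $\D$ is not single-valued, which also excludes (A). Assume that it is. Consider a local branch of $Q'$ at $p\in X_T$, defined by a Weierstrass polynomial with roots $\lambda_1,\dots,\lambda_d$ in a linear fibre coordinate. Off the discriminant the branch is connected and contains an open subset of $Q$. So the restriction of $t$ to each of its sheets is an analytic continuation of $\D$. Hence $|\lambda_i|=|\lambda_j|$, and the ratios $\lambda_i/\lambda_j$ are locally constant. The finite set of these ratios is then constant off the discriminant. At $\pi(p)$ all the roots tend to the same nonzero value, so all the ratios equal $1$ and $d=1$.

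Thus every branch at a point of $X_T$ is a graph, on which $t$ is a continuation of $\D$. Two such branches over the same point of $M$ carry the same function $t$. They coincide over the nonempty open set where $t<T$, because there they lie in the graph $Q$. Hence they are equal. A point of $Q'\cap X_T$ and a point of $Q$ cannot lie in the same fibre, since they would give two values of $\D$. So $\pi$ is injective on the compact set $Q'\cap\overline{\Omega}_T$ and locally injective on $Q'$ near it. It is then injective on a neighbourhood, contrary to the claim.
\end{proof}

\begin{prop}\label{PROP-Hermitian}
Assume \eqref{EQ-hypothesis}, and let $h$ have single-valued diastasis. If $s_1,\dots,s_d$ is a basis of $H^0(M,L)$, then $\rho=\sum_{i,j}c_{ij}s_i\bar s_j$ for a Hermitian matrix $(c_{ij})$. Moreover, \textup{(A)} holds at every point of $M$.
\end{prop}
\begin{proof}
By the proof above, there is a small open set $O\subset L^*$ such that $\rho(y,\bar y')=\sum_ic_i(y')s_i(y)$ for $y,y'\in O$. Choose $y_{(1)},\dots,y_{(d)}\in O$ with $(s_i(y_{(k)}))$ invertible. Each $c_i(y')$ is a linear combination of the functions $\rho(y_{(k)},\bar y')=\overline{\rho(y',\bar y_{(k)})}$, which are conjugates of global sections. This gives the formula on $O$, and everywhere by analyticity. Every $\e_o$ is now a global section, so Remark~\ref{RMK-single} excludes (B).
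\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM-finite}]
Assume (i). Proposition~\ref{PROP-Hermitian} gives the last assertion and shows that $T=\infty$ is admissible at every $o$. The $a_j$ are universal polynomials in the curvature and its covariant derivatives \cite{Lu}. Hence the $P_j$ are rational functions on $M$ whose polar divisors have degree bounded independently of $o$. They are holomorphic on $B=\{\e\neq0\}$. So there is $m_0$, independent of $o$, such that each $P_j\e^m$ is a holomorphic section for $m\geq m_0$.

Let $s\in H^0(M,L^m)$ with $m\geq m_0$. Apply \eqref{EQ-meanvalue} to $f=s/\e^m$ and $\chi(t)=e^{-mt}\chi_0(t/R)$, where $\chi_0\in C_c^\infty(\R)$ equals $1$ near $0$. The integrands are uniformly bounded, and letting $R\to\infty$ gives
\begin{equation*}
\int_Mh^m\big(P(m)\e^m,s\big)\,dV=\overline{s(x)}.
\end{equation*}
Thus $\Pi_m(\cdot,x)=P(m)\e^m$. Evaluating at $x$ proves (ii).

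Assume (ii). The log-term vanishes by \cite[Cor.~1]{EXX2}. For large $m$, the sequence $\Pi_m(y,y)$ is $\rho(y)^m$ times a monic polynomial of degree $n$ in $m$. Its minimal linear recurrence has characteristic polynomial $(\lambda-\rho(y))^{n+1}$. By Cramer's rule, $\rho$ is a quotient of determinants in the $\Pi_m(y,y)$, with denominator nonvanishing off the zero section. So $h$ is real analytic and each $\e_o$ is a meromorphic section of $L$. Remark~\ref{RMK-single} gives (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR-LuTian}]
On $\mathbb{CP}^n$, Proposition~\ref{PROP-Hermitian} says that $\rho$ is a Hermitian form on $\C^{n+1}$. It is positive definite, so a linear change of coordinates makes it standard.

Now let $M$ be the quadric defined by a nondegenerate symmetric bilinear form $b$ on $\C^{n+2}$. Then $\rho(y,\bar y')=b(y,Ay')$, where $A$ is antilinear and $\overline{b(y,Ay')}=b(y',Ay)$. Moreover $\rho>0$ on nonzero null vectors. The complement of a smooth hyperplane section of $M$ has the homotopy type of $S^n$. By (A), each hyperplane $\{\e_o=0\}$ is therefore tangent to $M$; that is, $A$ maps nonzero null vectors to nonzero null vectors. It follows that $\overline{b(Ay,Ay')}=c\,b(y,y')$ for a constant $c$, and then $A^2=c$. Since $\rho(Ay)=c\rho(y)$, we have $c>0$.

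Hence $A/\sqrt c$ is a real structure for which $b$ is real. A real null vector would have $\rho=0$, so $b$ is definite on the real vectors, and positivity of $\rho$ makes it positive definite. In a real orthonormal basis, $b$ is standard and $\rho$ is a multiple of the standard Hermitian form.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR-Ramadanov}]
Lebesgue measure on $\C^{n+1}$ has the form $\rho^{n+1}\mu$ for a real analytic volume form $dV$ on $\mathbb{CP}^n$. For this $dV$, the Bergman kernel of $\Omega$ is $\sum_m(m+n+1)\Pi_m$. With $k=m+n+1$, $\Pi_m$ is the Bergman kernel of $\mathcal O(k)\otimes K_{\mathbb{CP}^n}$. By \cite[Thm.~1.12]{EXX1}, the absence of a logarithmic term means that its expansion in powers of $k$ stops at $k^{-1}$. This is \eqref{EQ-hypothesis} with $q(m)=m+n+1$. By Proposition~\ref{PROP-Hermitian}, $\rho$ is a positive definite Hermitian form.
\end{proof}

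\begin{proof}[Proof of Corollary~\ref{COR-symmetric}]
Let $\e^0_o$ be the section associated with $h_0$. It is global, and $\{\e_o^0\neq0\}$ is an open Schubert cell, isomorphic to $\C^n$. A finite sum of eigenfunctions is a linear combination of functions $h_0^m(s,s')$, with $s,s'\in H^0(M,L^m)$ and $m$ large \cite[Thm.~4.2]{Zhang}. So the polarization $\psi(\cdot,\bar o)$ is holomorphic on this cell. Up to a constant factor, the section associated with $e^\psi h_0$ is $\e_o=e^{-\psi(\cdot,\bar o)}\e^0_o$.

By Remark~\ref{RMK-single} and Theorem~\ref{THM-main}, $\e_o$ is a global section of $L$. Then $\e_o/\e_o^0$ is a polynomial on $\C^n$ without zeros, hence a constant. Thus $\psi(\cdot,\bar o)$ is constant for every $o$. This gives $\partial\psi=0$, and the real function $\psi$ is constant.
\end{proof}

\end{document}
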